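\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prop}[theo]{{\sc Proposition}}

\begin{document}

\title{The Scaled Density of Zeros\\ of $SU(1,1)$ Random Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bleher and Ridzal on the density of
zeros of the $SU(1,1)$ random polynomial of degree $N$ at distance of order
$N^{-1}$ from the unit circle. Euler's beta integral shows that the scaled
density is exactly the value at $\ep=1/N$ of a smooth function of $\ep$ which
does not depend on $N$. The limiting profile is the value at $\ep=0$, and the
error bound $O(N^{-1})$ is the mean value theorem. The argument applies to
every real value $L>0$ of the parameter of the ensemble, with an error bound
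uniform in $L$. It also gives the distribution function of the zeros and the
first correction to the density. In an appendix we derive the standard formula
for the density from which the proof starts.
\end{abstract}

\section{Introduction}

This paper concerns the zeros of $SU(1,1)$ random polynomials near the unit
circle. Gaussian ensembles attached to a group of symmetries serve as models of
chaotic quantum states (see Bogomolny, Bohigas, and Leboeuf \cite{BBL}, Hannay
\cite{H}, and Leboeuf \cite{L}; for the general theory see \cite{HKPV}). The
$SU(1,1)$ ensemble of degree $N$ consists of the polynomials
\begin{equation}\label{psi}
\psi(z)=\sum_{m=0}^N\sqrt{c_m}\;a_mz^m,\qquad
c_m=\binom{m+L-1}{m}=\frac{\Gamma(m+L)}{\Gamma(L)\,m!},
\end{equation}
where $L>0$ is a parameter and the $a_m$ are independent standard complex
Gaussian random variables. The case $L=1$ is the Kac ensemble, whose zeros near
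the unit circle were studied by Ibragimov and Zeitouni \cite{IZ}, among others.
For every positive integer $L$, Bleher and Ridzal \cite[Theorem 2.1]{BR} found
the scaling limit of the density of zeros at $|z|^2=1+s/N$, with the error
$O(N^{-1})$. Our purpose is to simplify the proof of this theorem.

The density is expressed through the variance of $\psi(z)$ and its first two
derivatives, and two ways of finding their asymptotics are in use. In
\cite{BR}, the variance is written as the $(L-1)$-st derivative of a geometric
sum. The asymptotics of that sum is extended to a complex neighborhood and
differentiated $L+1$ times, and a separate identity shows that the resulting
denominator does not vanish. Bloom and Shiffman \cite[Section 4]{BS} treat the
same variance by the same device, for polynomials on a ball. The other way is by
Riemann sums, as in the work of Schehr and Majumdar \cite[Appendix A]{SM} on
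real zeros. Here one replaces $c_m$ by a multiple of $m^{L-1}$, then $|z|^{2m}$
by an exponential, and then each sum by an integral; to obtain a rate, all three
errors must be estimated. For local limit theorems with general regularly
varying coefficients, see Kabluchko, Khoruzhenko, and Marynych \cite{KKM}.

We use instead an exact identity: up to a constant factor, the variance at
$|z|^2=1+s/N$ is
\begin{equation}\label{idea}
\int_0^1\Big(1+\frac{st}{N}\Big)^Nt^{L-1}\,dt .
\end{equation}
The degree now enters only through $(1+u/N)^N$, which is a smooth function of
$1/N$ up to and including $1/N=0$. Thus no asymptotic formula has to be
differentiated, no sum or coefficient has to be approximated, and the
denominator is visibly positive.

The identity itself is classical. It is a form of the relation between the
truncated binomial series and the incomplete beta function, which Khoruzhenko
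and Sommers \cite{KS} use for the truncated unitary matrices of \.Zyczkowski and
Sommers \cite{ZS}. The limit of (\ref{idea}), $\int_0^1e^{st}t^{L-1}dt$, occurs
there, and also in the work of Karami \cite{K} on random polynomials. Our
contribution is to use the identity to reduce the theorem on zeros, together
with its error term, to the smoothness of one function.

The paper is arranged as follows. In Subsection \ref{SS:density} we state and
prove the theorem, for all real $L>0$. Subsections \ref{SS:distr} and
\ref{SS:corr} contain two by-products, which are not needed for the proof: the
distribution function of the zeros, and the first correction to the density. The
appendix gives the usual derivation of the formula for the density, so that the
paper relies on no earlier result about random polynomials.

\section{Radial Distribution of Zeros}

\subsection{The Density near the Unit Circle}\label{SS:density}

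Let $z_1,\dots,z_N$ be the zeros of (\ref{psi}). Their density $p_N(z)$ is
defined by
\begin{equation}\label{defp}
E\sum_{j=1}^N\phi(z_j)=\int_{\C}p_N(z)\phi(z)\,dz,\qquad
\phi\in C_0^\infty(\C),
\end{equation}
where $dz$ is the area element. Put $x=|z|^2$. The Edelman--Kostlan formula,
proved in the appendix, reads
\begin{equation}\label{EK}
p_N(z)=\frac1\pi\,\frac{d}{dx}\left[\frac{xF'(x)}{F(x)}\right],\qquad
F(x)=E|\psi(z)|^2=\sum_{m=0}^Nc_mx^m .
\end{equation}
For real $j>-1$ define
\begin{equation}\label{g}
g^{(j)}(s)=\int_0^1e^{st}\,t^j\,dt .
\end{equation}
The derivative of $g^{(j)}$ is $g^{(j+1)}$, and $g^{(0)}(s)=(e^s-1)/s$. So for
integer $j$, (\ref{g}) is the $j$-th derivative of $(e^s-1)/s$, as in \cite{BR}.

\begin{theo}\label{density}
For every $A>0$ there is a constant $C(A)$ such that
\begin{equation}\label{main}
\left|\,N^{-2}p_N\left(\Big(1+\frac sN\Big)^{1/2}e^{i\theta}\right)
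-\frac1\pi\left[\frac{g^{(L)}(s)}{g^{(L-1)}(s)}\right]'\,\right|
\le\frac{C(A)}{N}
\end{equation}
for all $N\ge 2A$, $|s|\le A$, real $\theta$, and real $L>0$.
\end{theo}

{\it Remark.} For a fixed positive integer $L$ this is Theorem 2.1 of
\cite{BR}, including its rate and its uniformity in $s$.

\medskip

{\it Proof. The exact formula.} By Euler's beta integral, for $0\le m\le N$,
\[
\binom Nm\int_0^1t^{m}(1-t)^{N-m}\,Lt^{L-1}dt=b\,c_m,\qquad
b=\frac{N!\,\Gamma(L+1)}{\Gamma(N+L+1)} .
\]
Multiply by $x^m$ and sum over $m$. The binomial theorem gives
\begin{equation}\label{beta}
b\,F(x)=\int_0^1\big(1+(x-1)t\big)^N\,Lt^{L-1}dt .
\end{equation}

{\it The limit.} The function
\begin{equation}\label{exp}
(1+\ep u)^{1/\ep}=\exp\Big(u-\frac{\ep u^2}2+\frac{\ep^2u^3}3-\cdots\Big),
\end{equation}
understood as $e^u$ when $\ep=0$, is smooth and positive on the open set
$|\ep u|<1$. Hence
\begin{equation}\label{HQ}
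H(\ep,s)=\int_0^1(1+\ep st)^{1/\ep}\,Lt^{L-1}dt
\qquad\mbox{and}\qquad
Q(\ep,s)=(1+\ep s)\,\frac{\partial_sH(\ep,s)}{H(\ep,s)}
\end{equation}
are smooth for $|\ep s|<1$. At $x=1+s/N$, formula (\ref{beta}) says that
$bF(x)=H(1/N,s)$, and $d/dx=N\,d/ds$. Also $H(0,s)=Lg^{(L-1)}(s)$. Therefore,
by (\ref{EK}),
\begin{equation}\label{exact}
N^{-2}p_N(z)=\frac1\pi\,\partial_sQ\Big(\frac1N,s\Big),\qquad
Q(0,s)=\frac{g^{(L)}(s)}{g^{(L-1)}(s)} .
\end{equation}
The mean value theorem in $\ep$ now gives (\ref{main}), with the constant
$\pi^{-1}\max|\partial_\ep\partial_sQ|$, where the maximum is taken over the
compact rectangle $0\le\ep\le1/(2A)$, $|s|\le A$.

{\it Uniformity in $L$.} The function $H$ is the average of
$(1+\ep st)^{1/\ep}$, which does not involve $L$, against the probability
measure $Lt^{L-1}dt$. So on this rectangle $1/H$, $H$, and each derivative of $H$
are bounded independently of $L$. The same holds for
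$\partial_\ep\partial_sQ$, which is a polynomial in these functions and in
$\ep,s$. This completes the proof of Theorem \ref{density}.

\subsection{The Distribution Function}\label{SS:distr}

Let $P_N(x)$ be the expected fraction of the zeros lying in the disk
$|z|^2\le x$. Integrating (\ref{EK}) over this disk, we get
$P_N(x)=xF'(x)/(NF(x))$. Thus $Q$ is itself the scaled distribution function,
and the mean value theorem gives, uniformly for $|s|\le A$,
\begin{equation}\label{PN}
P_N\Big(1+\frac sN\Big)=Q\Big(\frac1N,s\Big)=P(s)+O(N^{-1}),\qquad
P(s)=\frac{g^{(L)}(s)}{g^{(L-1)}(s)} .
\end{equation}
By (\ref{g}), $P(s)$ is the mean, and $P'(s)$ the variance, of the probability
density on $[0,1]$ proportional to $e^{st}t^{L-1}$. This density concentrates
at $0$ as $s\to-\infty$ and at $1$ as $s\to+\infty$. Consequently the limiting
fraction of zeros in the annulus $\big||z|^2-1\big|\le A/N$, which is
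$P(A)-P(-A)$, tends to $1$ as $A\to\infty$. We have recovered the concentration
of zeros found in \cite{BR}.

Since $H(\ep,0)=1$ and $\partial_sH(\ep,0)=L/(L+1)$, there is no error in
(\ref{PN}) at $s=0$: the expected number of zeros in the unit disk is exactly
$NL/(L+1)$. For $L=2$ this was observed by Landi, Johnson, Moseley, and Yeager
\cite{LJMY}.

\subsection{The First Correction}\label{SS:corr}

Taylor's formula in $\ep$, applied to (\ref{exact}), expands the scaled density
to any order in $N^{-1}$. The first correction has a simple form.

\begin{prop}\label{correction}
As $N\to\infty$, uniformly for $|z|^2=1+s/N$ with $|s|\le A$,
\begin{equation}\label{corr}
\pi N^{-2}p_N(z)=P'(s)+\frac{L+1-s}{2N}\,\big[sP(s)\big]''+O(N^{-2}).
\end{equation}
\end{prop}

{\it Remark.} At $s=0$ the coefficient of $N^{-1}$ is $(L+1)P'(0)>0$. Hence the
order of the error in Theorem \ref{density} cannot be improved.

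\medskip

{\it Proof.} Write $h=g^{(L-1)}$ and $R=sP=sh'/h$. By (\ref{exp}),
$\partial_\ep H(0,s)=-Ls^2h''/2$, so that
\[
\partial_\ep Q(0,s)=R-\frac12\left(\frac{s^2h''}{h}\right)' .
\]
Integrating the $t$-derivative of $t^Le^{st}$ over $[0,1]$ gives $sh'+Lh=e^s$.
The left side therefore equals its own derivative, that is,
$sh''=(s-L-1)h'+Lh$. Hence $s^2h''/h=(s-L-1)R+Ls$, and
\[
\partial_\ep Q(0,s)=\frac{R+(L+1-s)R'-L}{2},\qquad
\partial_\ep\partial_sQ(0,s)=\frac{L+1-s}{2}\,R'' .
\]
Taylor's formula for (\ref{exact}) on the same rectangle as before yields
(\ref{corr}). This completes the proof of Proposition \ref{correction}.

\appendix
\section{Appendix. The Formula for the Density}

Formula (\ref{EK}) is a case of the formula of Edelman and Kostlan \cite{EK}. We
recall its standard proof (cf.\ \cite[Section 2.4]{HKPV}).

Since $\Delta\ln|z-\zeta|^2=4\pi\delta_\zeta$, factoring $\psi$ shows that
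almost surely
\begin{equation}\label{green}
\sum_{j=1}^N\phi(z_j)=\frac1{4\pi}\int_{\C}\ln|\psi(z)|^2\,\Delta\phi(z)\,dz,
\qquad\phi\in C_0^\infty(\C).
\end{equation}
For fixed $z$, the Gaussian variable $\psi(z)$ is distributed as
$\sqrt{F(|z|^2)}\,a_0$. Here $F(|z|^2)\ge1$, and $\ln|a_0|^2$ is integrable.
So Fubini's theorem applies to (\ref{green}), and
\[
E\ln|\psi(z)|^2=\ln F(|z|^2)+E\ln|a_0|^2 .
\]
Taking expectations in (\ref{green}) and integrating by parts twice, we obtain
(\ref{defp}) with $p_N(z)=(4\pi)^{-1}\Delta\ln F(|z|^2)$. On functions of
$x=|z|^2$ the Laplacian acts as $4\frac d{dx}\,x\,\frac d{dx}$, which gives
(\ref{EK}).

\end{document}
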